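\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent\underline{\sl Proof}: }
\newcommand{\proofof}[1]{\noindent\underline{\sl Proof of #1}: }
\newcommand{\remark}{\noindent\underline{\sl Remark}: }
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pl}{\partial}
\newcommand{\Lb}{\Lambda}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{The Pfaff lattice with vanishing Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pfaffian formulas of Adler, Horozov and van Moerbeke solve the Pfaff
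lattice when no leading Pfaffian $\tau_{2n}$ of the skew-symmetric moment
matrix vanishes. We remove this hypothesis. In contrast with the KP and Toda
cases, $\tau_{2n}$ can vanish along the whole first flow. We show that it never
vanishes identically in the first two times, unless the moment matrix has rank
less than $2n$. We construct the skew-orthogonal polynomials and the Lax pair of
the first flow across any gap of vanishing Pfaffians. For every moment matrix we
also find the exact weighted order, the leading term and the multiplicity of
$\tau_{2n}$. The non-vanishing in two times extends to all $\tau$-functions of
the DKP hierarchy.
\end{abstract}

\tableofcontents

\vspace{1cm}

\noindent{\bf The Pfaff lattice}. Let $m=(\mu_{ij})_{i,j\geq0}$ be a complex
skew-symmetric matrix, and let $\la\,,\ra$ be the form on $\BC[z]$ with
$\la z^i,z^j\ra=\mu_{ij}$. Put $\xi=\sum_{k\geq1}t_kz^k$ and
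$e^\xi=\sum_kS_k(t)z^k$, with $S_k=0$ for $k<0$. The formal power series
$\mu_{ij}(t)=\la e^\xi z^i,e^\xi z^j\ra$ satisfy
\begin{equation}\label{lin}
\pl_km(t)=\Lb^km(t)+m(t)\Lb^{\top k},\qquad \pl_k=\pl/\pl t_k,
\end{equation}
where $\Lb$ is the shift matrix. We write $\pf(i_1,\dots,i_{2n})$ for the
Pfaffian of the corresponding principal submatrix of $m(t)$, and set
$\tau_{2n}=\pf(0,\dots,2n-1)$, $\tau_0=1$. Under the hypothesis
\begin{equation}\label{hyp}
\tau_{2n}(0)\neq0\quad\text{for all }n,
\end{equation}
Adler, Horozov and van Moerbeke \cite[Theorem 3.1, Corollary 3.2]{AHV} prove
that the monic polynomials
\begin{equation}\label{sop}
\begin{split}
p_{2n}&=\frac1{\tau_{2n}}\sum_{i=0}^{2n}(-z)^i\pf(0,\dots,\hat\imath,\dots,2n),\\
p_{2n+1}&=z^{2n+1}+\frac1{\tau_{2n}}\sum_{i=0}^{2n-1}(-z)^i
\pf(0,\dots,\hat\imath,\dots,2n-1,2n+1)\\
&=\tau_{2n}^{-1}(\pl_1+z)\,\tau_{2n}p_{2n}
\end{split}
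\end{equation}
are skew-orthogonal for $m(t)$. Let $P$ be their coefficient matrix, and obtain
$Q$ from $P$ by dividing rows $2n$ and $2n+1$ by
$(\tau_{2n+2}/\tau_{2n})^{1/2}$. They prove further that $L=Q\Lb Q^{-1}$ solves
the Pfaff lattice
\begin{equation}\label{lax}
\pl_kL=[-\pi_{\bf k}L^k,L].
\end{equation}
Here $\pi_{\bf k}$ projects along ${\rm sp}(\infty)$ onto the lower-triangular
matrices whose diagonal $2\times2$ blocks are scalar.

\medbreak
\noindent{\bf Vanishing Pfaffians}. The solution becomes singular where
(\ref{hyp}) fails, and that is the case studied here. The wave function theory
\cite{AvM}, the Liouville integrability of the finite lattice \cite{KP1} and the
recent multicomponent extensions \cite{CD,Ma} all work where the relevant
factorization or dressing exists. Singular behavior appears in special families,
such as the rational solutions of \cite{AKV} and the symplectic reduction of
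Kodama and Pierce \cite{KP2}. We know of no earlier treatment of an arbitrary
$m$.

For KP the corresponding question was settled by Sato and by Segal and Wilson
\cite[Proposition 8.6]{SW}. Give $t_k$ the weight $k$. The part of lowest weight
of a KP $\tau$-function is a single Schur polynomial, so the function does not
vanish on the $t_1$-axis. This fact governs the blow-up of the Toda flow
\cite{AHaV} and the expansion of theta functions \cite{N}. It is false for the
Pfaff lattice. If the only non-zero moments with $i<j$ are $\mu_{03}$ and
$\mu_{12}$, then
\begin{equation}\label{ex}
\tau_2=\tfrac12(\mu_{03}+\mu_{12})\,t_1^2+(\mu_{03}-\mu_{12})\,t_2 ,
\end{equation}
and this is $2t_2$ when $\mu_{03}=-\mu_{12}=1$.

\medbreak
\noindent{\bf Two times suffice}. If $\rank m<2n$, then $\tau_{2n}$ is
identically zero. Our main result is that, for every skew-symmetric $m$,
\begin{equation}\label{two}
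\tau_{2n}(t_1,t_2,0,0,\dots)\neq0\quad\Longleftrightarrow\quad\rank m\geq2n .
\end{equation}
So for every $m$ of infinite rank the formulas (\ref{sop}) give a solution of
(\ref{lax}) with poles, and this solution can be restricted to the
$(t_1,t_2)$-plane. Along the $t_1$-axis, any number of consecutive Pfaffians may
vanish. If $\tau_{2a}$ and $\tau_{2a+2N}$ are consecutive among those which do
not, then $\tau_{2a+2j}$ is divisible on the plane by exactly $t_2^{j(N-j)}$,
with an explicit leading coefficient (Theorem \ref{T1}). On the axis itself, the
$2\times2$ blocks of \cite{AHV} are replaced by blocks of size $2N$, and
(\ref{sop}) and the Lax pair extend to them (Theorem \ref{T2}).

\medbreak
\noindent{\bf Arcs and orders of vanishing}. A triangular change of basis brings
$m$ to a form with at most one non-zero entry in each row; see Cherniavsky
\cite{Ch} for finite matrices. The positions $(i,j)$, $i<j$, of these entries are
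the {\em arcs} of $m$. Let $\sigma_1\leq\sigma_2\leq\cdots$ be the sums $i+j$
over the arcs, and let $\ord$ denote the least weight occurring in a series. For
$2n\leq\rank m$ we prove (Theorem \ref{T3})
\begin{equation}\label{order}
\ord\tau_{2n}=\ord\tau_{2n}(t_1,t_2,0,\dots)=\sigma_1+\dots+\sigma_n-n(2n-1).
\end{equation}
The leading term is an explicit combination of Schur polynomials. It has several
terms exactly when $\sigma_n=\sigma_{n+1}$, and only then can it vanish on the
$t_1$-axis. The equality of the first two orders in (\ref{order}) holds for every
$\tau$-function of the DKP hierarchy (Corollary \ref{DKP}).

\medbreak
\noindent{\bf Multiplicities}. Example (\ref{ex}) shows that the arcs do not
determine the ordinary multiplicity of $\tau_{2n}$ at $t=0$. Let $K$ be the
radical of the form on polynomials of degree $<2n$, and let
$f^*(x)=\sum_i\la f,z^i\ra x^{-i-1}$ be the Cauchy transform of $f$. For
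$2n\leq\rank m$ we prove (Theorem \ref{T4})
\begin{equation}\label{RST}
\mult\tau_{2n}=\max\big(\tfrac12\dim K,\ \ell\big),
\end{equation}
where $\ell$ is the largest dimension of a subspace of $K$ on which the ratio
$f^*/f$ does not depend on $f$. The model for (\ref{RST}) is the singularity
theorem for Prym theta divisors of Mumford \cite{Mu}, Smith and Varley \cite{SV}
and Casalaina-Martin \cite{CM}. That theorem concerns \'etale double covers of
smooth curves, whereas an arbitrary moment matrix comes with no curve. We prove
(\ref{RST}) for the lattice (\ref{lin}) only, not for all of DKP.

All series below are formal. Whenever $m(t^0)$ converges, the results apply at
$t^0$ by taking $m(t^0)$ as the initial matrix.

\section{The first two flows}

A bar denotes the restriction $t_2=t_3=\dots=0$. Put $F=\BC((t_1))$ and
$R=F[[t_2]]$. An index $a\geq0$ is {\em normal} if $\bar\tau_{2a}\neq0$; thus $0$
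is normal. For $0\leq j\leq N$ set
\[
\kappa_{j,N}=(-1)^{j(j-1)/2}\prod_{i=0}^{j-1}\frac{i!}{(N-j+i)!}.
\]

\begin{theorem}\label{T1}
Let $m$ be any skew-symmetric matrix, and let $a$ be a normal index with
$2a<\rank m$. Then there is a next normal index $a+N$, and a non-zero $h\in F$
such that, for $0\leq j\leq N$,
\begin{equation}\label{gap}
\tau_{2a+2j}(t_1,t_2,0,\dots)=\kappa_{j,N}\,\bar\tau_{2a}\,h^j\,(2t_2)^{j(N-j)}
+O\big(t_2^{j(N-j)+1}\big).
\end{equation}
In particular (\ref{two}) holds.
\end{theorem}

We derive this from three lemmas, stated in the generality that Section 3
requires. A {\em flagged form} is a free $R$-module $M$ with a basis
$f_0,f_1,\dots$, a skew $R$-bilinear form $\la\,,\ra$, and additive maps
$D_1,D_2:M\to M$ such that, for $k=1,2$ and $u\in R$,
\begin{gather}
D_k(uf)=(\pl_ku)f+uD_kf,\qquad D_kf_r\in f_{r+k}+M_{r+k},\label{fl1}\\
\pl_k\la f,g\ra=\la D_kf,g\ra+\la f,D_kg\ra .\label{fl2}
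\end{gather}
Here $M_r$ is the span of $f_0,\dots,f_{r-1}$. We write $\nu_{rs}=\la f_r,f_s\ra$
and $\pf_{2j}M=\pf(\nu_{rs})_{r,s<2j}$. By $\rank M$ we mean the rank of the
matrix $(\bar\nu_{rs})$ over $F$.

By (\ref{lin}), the module $R[z]$ is a flagged form, with $f_r=z^r$,
$D_k=\pl_k+z^k$ and $\nu_{rs}=\mu_{rs}(t_1,t_2,0,\dots)$. Its rank is $\rank m$.
Indeed, the minors of $m$ are the constant terms of those of $\overline{m(t)}$,
and by the Cauchy--Binet formula the latter are linear combinations of minors of
$m$ of the same size.

\begin{lemma}\label{schur}
Suppose that $\pf_{2a}M$ does not vanish at $t_2=0$. Then the orthogonal
complement $M'$ of $M_{2a}$ is a flagged form, with $\rank M'=\rank M-2a$ and
$\pf_{2a+2j}M=\pf_{2a}M\cdot\pf_{2j}M'$.
\end{lemma}

\proof The element $\pf_{2a}M$ is a unit of $R$, so $M=M_{2a}\oplus M'$. Let
$\Pi$ be the projection onto $M'$, and put $f'_r=\Pi f_{2a+r}$ and
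$D'_k=\Pi D_k$. Since $f'_r\in f_{2a+r}+M_{2a}$ and $D_kM_{2a}\subset M_{2a+k}$,
the conditions (\ref{fl1}) hold on $M'$. So does (\ref{fl2}), because
$\la\Pi D_kf,g\ra=\la D_kf,g\ra$ for $g\in M'$. Replacing each $f_{2a+r}$ by
$f'_r$ is a unitriangular change of basis which makes the Gram matrix block
diagonal. This gives both formulas.\qed

\begin{lemma}\label{block}
If $\rank M>0$, there are $N\geq1$ and a non-zero $h\in F$ such that
\begin{equation}\label{anti}
\bar\nu_{rs}=0\quad(r+s<2N-1),\qquad\bar\nu_{rs}=(-1)^rh\quad(r+s=2N-1).
\end{equation}
For $0\leq j\leq N$ one has
$\pf_{2j}M=\kappa_{j,N}h^j(2t_2)^{j(N-j)}+O(t_2^{j(N-j)+1})$.
\end{lemma}

\proof By (\ref{fl1}) and (\ref{fl2}),
\begin{equation}\label{nu}
\pl_k\nu_{rs}=\nu_{r+k,s}+\nu_{r,s+k}+\big(\text{an $R$-combination of the }
\nu_{r's'},\ r'+s'<r+s+k\big).
\end{equation}
Let $d\geq1$ be the least value of $r+s$ for which some $\bar\nu_{rs}$ is
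non-zero. Take $k=1$, $r+s=d-1$ and $t_2=0$ in (\ref{nu}). This gives
$\bar\nu_{r+1,s}=-\bar\nu_{r,s+1}$, so $\bar\nu_{r,d-r}=(-1)^rh$ with $h\neq0$.
As $\bar\nu_{d0}=-\bar\nu_{0d}$, the number $d$ is odd, say $d=2N-1$. This proves
(\ref{anti}).

Next we claim that
\begin{equation}\label{der}
\pl_2^q\nu_{rs}\big|_{t_2=0}=
\begin{cases}0,&r+s+2q<d,\\(-1)^r2^qh,&r+s+2q=d.\end{cases}
\end{equation}
For $q=0$ this is (\ref{anti}). For $q\geq1$, apply $\pl_2^{q-1}$ to (\ref{nu})
with $k=2$. The last term produces only derivatives $\pl_2^{q'}\nu_{r's'}$ with
$r'+s'+2q'<r+s+2q\leq d$, and these vanish at $t_2=0$ by induction. Again by
induction, each of the first two terms contributes $0$ if $r+s+2q<d$, and
$(-1)^r2^{q-1}h$ if $r+s+2q=d$.

Put $e=(d-r-s)/2$. By (\ref{der}), $t_2^{-e}\nu_{rs}$ is a power series in
$t_2^{1/2}$. Its constant term is $(-1)^r2^eh/e!$ if $e$ is a non-negative
integer, and $0$ otherwise. Over any perfect matching of $\{0,\dots,2j-1\}$ the
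exponents $e$ add up to $j(N-j)$. Hence $t_2^{-j(N-j)}\pf_{2j}M$ is a power series
whose constant term is the Pfaffian of these constant terms. They vanish when
$r+s$ is even, so this Pfaffian is the determinant of the entries with $r=2\alpha$
and $s=2\beta+1$. It equals
\[
2^{j(N-j)}h^j\det\Big(\frac1{(N-1-\alpha-\beta)!}\Big)_{0\leq\alpha,\beta<j},
\]
where $1/e!=0$ for $e<0$. Reversing the columns gives a sign $(-1)^{j(j-1)/2}$,
and leaves the Jacobi--Trudi determinant of a $j\times(N-j)$ rectangle at
$t=(1,0,0,\dots)$. By the hook formula, the product of the two is
$\kappa_{j,N}$.\qed

\begin{lemma}\label{nonzero}
If $\rank M\geq2n$, then $\pf_{2n}M\neq0$.
\end{lemma}

\proof We use induction on $n$, the case $n=0$ being trivial. Take $N$ from Lemma
\ref{block}. That lemma proves the assertion if $n\leq N$. It also shows that
$\pf_{2N}M$ does not vanish at $t_2=0$. So if $n>N$ we may apply Lemma
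\ref{schur} with $a=N$, and then the induction hypothesis to $M'$.\qed

\proofof{Theorem \ref{T1}} Apply Lemma \ref{schur} to $M=R[z]$ and the given $a$.
Then $\rank M'>0$, and Lemma \ref{block} for $M'$ gives (\ref{gap}). This formula
shows that $a+N$ is the next normal index. Lemma \ref{nonzero} gives the
implication from right to left in (\ref{two}). The converse follows from the
Cauchy--Binet formula.\qed

\remark Neither time can be omitted, even if all the higher times are kept.
Example (\ref{ex}) has $\tau_2=2t_2$, and a matrix whose only non-zero moment with
$i<j$ is $\mu_{02}=1$ has $\tau_2=t_1$.

Moreover, every sequence of gap lengths $N_0,N_1,\dots$ occurs. Take
$\mu_{ij}=(-1)^i\gamma_{(i+j-1)/2}$ for $i+j$ odd, and $\mu_{ij}=0$ otherwise.
This is the symplectic reduction of \cite{KP2}. The first flow fixes $m$, and
$\bar\tau_{2n}=\det(\gamma_{\alpha+\beta})_{0\leq\alpha,\beta<n}$. If
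$\sum\gamma_ix^{-i-1}$ is the continued fraction
$1/(x^{N_0}-1/(x^{N_1}-\cdots))$, these Hankel determinants are non-zero exactly
for $n=0,\ N_0,\ N_0+N_1,\dots$; see \cite{Mag}.

\section{Skew-orthogonal polynomials across the gaps}

In this section $t_2=t_3=\dots=0$, the form on $F[z]$ is that of $m(t_1)$, and
$D=\pl_1+z$. We omit the bars. Let $m$ have infinite rank, and let
$0=a_0<a_1<\cdots$ be its normal indices. Put $N_k=a_{k+1}-a_k$, and let $h_k$ be
the element $h$ constructed for $a=a_k$ in the proof of Theorem \ref{T1}. For
$a=a_k$, define $p_{2a}$ by the first formula in (\ref{sop}), and set
\begin{equation}\label{gen}
p_{2a+j}=\tau_{2a}^{-1}(\pl_1+z)^j\,\tau_{2a}p_{2a},\qquad0\leq j<2N_k.
\end{equation}
This defines one monic polynomial of each degree. Let $P$ be their coefficient
matrix. Under (\ref{hyp}) all $N_k$ equal $1$, and (\ref{gen}) is (\ref{sop}).

\begin{theorem}\label{T2}
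The matrix $Pm(t_1)P^\top$ is block diagonal, with blocks of sizes
$2N_0,2N_1,\dots$. In the block which begins at $2a=2a_k$,
\[
\la p_{2a+r},p_{2a+s}\ra=
\begin{cases}0,&r+s<2N_k-1,\\(-1)^rh_k,&r+s=2N_k-1.\end{cases}
\]
There are monic operators ${\cal L}_k\in F[D]$ of order $2N_k$ such that
\begin{equation}\label{rec}
{\cal L}_k\,p_{2a_k}=p_{2a_{k+1}}+\frac{h_k}{h_{k-1}}\,p_{2a_{k-1}},
\end{equation}
the last term being absent for $k=0$. The matrix $\hat L=P\Lb P^{-1}$ satisfies
$\pl_1\hat L=[B,\hat L]$, where $B$ is block tridiagonal and each of its blocks
next to the diagonal has exactly one non-zero entry.
\end{theorem}

The proof consists in repeating the following step.

\begin{lemma}\label{step}
Let $f\in F[z]$, $u\in F$ and $e\geq1$. Suppose $\la f,z^i\ra=0$ for $i<e$, and
$\la f,z^e\ra=c$. Then $g=(D+u)f$ satisfies $\la g,z^i\ra=0$ for $i<e-1$, and
$\la g,z^{e-1}\ra=-c$.
\end{lemma}

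\proof By (\ref{fl2}),
$\la g,z^i\ra=(\pl_1+u)\la f,z^i\ra-\la f,z^{i+1}\ra$.\qed

\proofof{Theorem \ref{T2}} Put $a=a_k$, $b=a_{k+1}$ and $N=N_k$. Expansion of a
Pfaffian along its last row gives
$\tau_{2a}\la p_{2a},z^i\ra=\pf(0,\dots,2a,i)$, which is zero for $i\leq2a$. So
$p_{2a}$ is the element $f_0'$ of Lemma \ref{schur} at $t_2=0$. By (\ref{anti}),
$\la p_{2a},z^i\ra$ is $0$ for $i<2b-1$ and is $h_k$ for $i=2b-1$.

Let $g_j=(D+\pl_1\log\tau_{2a})^jp_{2a}$ for $0\leq j\leq2N$. Then $g_j=p_{2a+j}$
for $j<2N$. Lemma \ref{step} gives
\begin{equation}\label{gj}
\la g_j,z^i\ra=0\quad(i<2b-1-j),\qquad\la g_j,z^{2b-1-j}\ra=(-1)^jh_k .
\end{equation}
For $j<2N$ this shows that $g_j$ is orthogonal to all earlier blocks, and it gives
the stated products within the block.

Now consider $g_{2N}-p_{2b}-(h_k/h_{k-1})p_{2a_{k-1}}$. It has degree $<2b$. By
(\ref{gj}), applied to this block and to its two neighbors, it is orthogonal to
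all polynomials of degree $<2a$. Since $\tau_{2a}\neq0$, it is a combination of
$g_0,\dots,g_{2N-1}$. This is (\ref{rec}).

Finally, let $p$ be the column of the $p_i$. By (\ref{gen}) and (\ref{rec}) we have
$Dp=Bp$, with $B$ of the stated shape. Also $zp=\hat Lp$. As $D$ commutes with
$z$, we obtain $\pl_1\hat L+\hat LB=B\hat L$.\qed

\remark When all $N_k=1$, (\ref{rec}) is a scalar form of the linear problem
$\pl_1\Psi=(\pi_{\bf n}L)\Psi$ of \cite{AvM}, where $\pi_{\bf n}=1-\pi_{\bf k}$. In
general it plays the role of the three-term recurrence between the blocks of a
non-normal Pad\'e table \cite{Mag}, with differential operators as partial
quotients.

\section{Arcs and orders of vanishing}

By Lemma \ref{normal} below, there are monic polynomials $b_i$ of degree $i$ whose
Gram matrix for $m$ has at most one non-zero entry in each row. The arcs are the
pairs $\alpha=(i,j)$ with $i<j$ and $c_\alpha=\la b_i,b_j\ra\neq0$. There are
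$\frac12\rank m$ of them. They depend only on $m$, because a triangular change of
basis preserves the ranks of all upper left rectangular submatrices. Put
$|\alpha|=i+j$, and let $\sigma_1\leq\sigma_2\leq\cdots$ be these numbers in
increasing order.

For a list $I$ of $e$ distinct non-negative integers, let
\[
s_I(t)=\det(S_{i-r})_{i\in I,\ 0\leq r<e}.
\]
Up to sign this is a Schur polynomial, of weight $\sum_{i\in I}i-\binom e2$. Its
restriction $\bar s_I$ is a non-zero monomial in $t_1$. A set $A$ of arcs is read
as the list of its end points, arc by arc, and we put
$c_A=\prod_{\alpha\in A}c_\alpha$.

\begin{theorem}\label{T3}
Let $2n\leq\rank m$. The part of lowest weight of $\tau_{2n}$ is
\begin{equation}\label{lead}
T_n=\sum_Ac_A\,s_A(t),
\end{equation}
summed over the sets $A$ of $n$ arcs with
$\sum_{\alpha\in A}|\alpha|=\sigma_1+\dots+\sigma_n$. It has weight
\[
w_n=\sigma_1+\dots+\sigma_n-n(2n-1),
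\]
and $T_n(t_1,t_2,0,\dots)\neq0$. If $\sigma_n<\sigma_{n+1}$ or $2n=\rank m$, the
sum has one term, and $\bar\tau_{2n}$ has order exactly $w_n$ in $t_1$.
\end{theorem}

\begin{corollary}\label{poles}
{\rm(i)} For every $m$ of infinite rank, (\ref{sop}) defines a solution of
(\ref{lax}) over an algebraic extension of the quotient field of $\BC[[t]]$. Let
$(u,v)\in\BC^2$ avoid the curves $T_n(u,v,0,\dots)=0$. Along
$t=(u\varepsilon,v\varepsilon^2,0,\dots)$, the series $\tau_{2n}$ has order exactly
$w_n$ in $\varepsilon$, and
\[
\varepsilon^{i-j}P_{ij}\quad\text{and}\quad
\varepsilon^{i-j+1}(P\Lb P^{-1})_{ij}
\]
have no pole at $\varepsilon=0$.

{\rm(ii)} Suppose that the form comes from a non-degenerate form on
$\BC[z]/(\chi)$, with $\deg\chi=2d$. (This is the finite Pfaff lattice of
\cite{KP1}.) Then for $n\leq d$ the weighted order of $\tau_{2n}$ at any point is
at most $2n(d-n)$. The bound is attained for every $\chi$.
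\end{corollary}

For the second corollary we recall the DKP hierarchy \cite{KvdL}. The Fock space
has a basis $|I\ra$, indexed by the sets $I\subset\mathbb Z$ which contain all
sufficiently negative integers and only finitely many positive ones. The fermion
$\psi_i$ inserts $i$, and $\psi_i^*$ deletes it. A solution of DKP is a formal sum
$v=\sum v_I|I\ra$, with charges of one parity, such that
\begin{equation}\label{bil}
\sum_i\big(\psi_iv\otimes\psi_i^*v+\psi_i^*v\otimes\psi_iv\big)=0.
\end{equation}
Its $\tau$-function of charge $q$ is the sum, over the $I$ of charge $q$, of $v_I$
times the Schur polynomial of the partition attached to $I$.

\begin{corollary}\label{DKP}
The part of lowest weight of a non-zero DKP $\tau$-function does not vanish
identically on the $(t_1,t_2)$-plane.
\end{corollary}

Two lemmas are needed. The first is the normal form of \cite{Ch}, with a proof
which covers infinite matrices. The second rules out cancellation in
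(\ref{lead}).

\begin{lemma}\label{normal}
Every subspace $V\subset\BC[z]$ has a basis of monic polynomials $b_i$, of distinct
degrees $i$, whose Gram matrix has at most one non-zero entry in each row.
\end{lemma}

\proof Go through the degrees $j$ occurring in $V$ in increasing order. Suppose
that the $b_i$ with $i<j$ have the required property among themselves, and call
$i$ matched if its row is non-zero. The matched $b_i$ have an invertible Gram
matrix, so there is a monic $b_j\in V$ of degree $j$ orthogonal to them. If $b_j$
is also orthogonal to the unmatched $b_i$, this step is finished.

Otherwise let $i$ be the least unmatched index with $\la b_i,b_j\ra\neq0$. From each
unmatched $b_{i'}$ with $i<i'<j$, subtract the multiple of $b_i$ which makes it
orthogonal to $b_j$. No other product changes, since $b_i$ is orthogonal to all
basis elements of degree $<j$. Now $i$ and $j$ are matched. A given $b_{i'}$ is
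altered only when a smaller index becomes matched, hence finitely often.\qed

We shall use the minor summation formula in the following form. If
$\omega=\sum_\alpha c_\alpha\,\eta_i\wedge\eta_j$ for linear functionals $\eta_i$
and disjoint pairs $\alpha=(i,j)$, then evaluating $\omega^s/s!$ gives
\begin{equation}\label{minor}
\pf\big(\omega(f_r,f_{r'})\big)_{0\leq r,r'<2s}
=\sum_{\#A=s}c_A\det\big(\eta_i(f_r)\big)_{i\in A,\ 0\leq r<2s}.
\end{equation}

\begin{lemma}\label{ties}
Let $I$ be a finite list of distinct non-negative integers. Let ${\cal T}$ be a
finite set of pairs of such integers, disjoint from each other and from $I$, with
non-zero coefficients $c_\alpha$. Then, for $0\leq s\leq\#{\cal T}$, the polynomial
\[
T=\sum_{A\subset{\cal T},\ \#A=s}c_A\,s_{(I,A)}
\]
does not vanish identically on the $(t_1,t_2)$-plane.
\end{lemma}

\proof Set $t_3=t_4=\dots=0$. For $f\in R[z]$, let $\lambda_i(f)$ be the
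coefficient of $z^i$ in $e^\xi f$. Then
\[
\lambda_i(z^r)=S_{i-r},\qquad\pl_k\lambda_i(f)=\lambda_i(D_kf)\quad(k=1,2).
\]
Let $M$ be the common kernel of the $\lambda_i$, $i\in I$, and put $e=\#I$. The
module $M$ is stable under $D_1$ and $D_2$. Since $s_I$ is a unit of $R$, it has a
basis $f_r=z^{e+r}+(\text{terms of degree}<e)$, $r\geq0$. With the form
$\sum_{\alpha\in{\cal T}}c_\alpha\lambda_i\wedge\lambda_j$, it is therefore a
flagged form.

The functionals $\bar\lambda_i$, $i\geq0$, are linearly independent on $F[z]$,
because the matrix $(\bar S_{i-r})$ is unitriangular. The $\bar f_r$ span the common
kernel of those with $i\in I$, and those with $i\notin I$ remain independent on
this kernel. Hence $\rank M=2\,\#{\cal T}\geq2s$.

In the determinant $s_{(I,A)}=\det(\lambda_i(z^r))$, replace $z^{e+r}$ by $f_r$.
The determinant becomes block triangular, and so
$s_{(I,A)}=s_I\det(\lambda_i(f_r))_{i\in A,\,r<2s}$. By (\ref{minor}) we get
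$T=s_I\cdot\pf_{2s}M$. This is non-zero by Lemma \ref{nonzero}.\qed

\proofof{Theorem \ref{T3}} Let $\eta_i$ be the functionals dual to the $b_i$. The
form is then $\sum_\alpha c_\alpha\,\eta_i\wedge\eta_j$, and
$\eta_i(z^r)=\delta_{ir}$ for $r\leq i$. Consequently
\[
\eta_i(e^\xi z^r)=S_{i-r}+(\text{terms of weight}>i-r).
\]
For any set $J$ of $2n$ indices, (\ref{minor}) gives
\begin{equation}\label{pfJ}
\pf(J)=\sum_{\#A=n}c_A\det\big(\eta_i(e^\xi z^r)\big)_{i\in A,\ r\in J}.
\end{equation}
The term of $A$ has order at least
$\sum_{\alpha\in A}|\alpha|-\sum_{r\in J}r$. In particular the sum converges in
$\BC[[t]]$. Taking $J=\{0,\dots,2n-1\}$, we find
\[
\tau_{2n}=T_n+(\text{terms of weight}>w_n).
\]
The sets $A$ in (\ref{lead}) consist of all the arcs with $|\alpha|<\sigma_n$,
together with a fixed number $s$ of arcs with $|\alpha|=\sigma_n$. Apply Lemma
\ref{ties}, with $I$ the list of end points of the former arcs and ${\cal T}$ the
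set of the latter. It shows that $T_n(t_1,t_2,0,\dots)\neq0$. In the last case of
the theorem, $s=\#{\cal T}$ and $T_n=c_As_A$ for a single $A$.\qed

\proofof{Corollary \ref{poles}} (i) The derivation of (\ref{lax}) from (\ref{sop})
in \cite{AHV} uses only (\ref{lin}), division by the $\tau_{2n}$, and square roots
of their ratios. All $\tau_{2n}$ are non-zero by (\ref{two}), so it applies over
the field stated. The order of $\tau_{2n}$ along the curve is given by Theorem
\ref{T3}. By (\ref{sop}), a non-zero entry $P_{ij}$ with $i>j$ has the form
$\pm\pf(J)/\tau_{2n}$, where $\sum_{r\in J}r=n(2n-1)+i-j$. By (\ref{pfJ}), its
numerator has order at least $w_n-(i-j)$. So, with $E={\rm diag}(\varepsilon^i)$,
the unitriangular matrix $EPE^{-1}$ has no pole, and neither has its inverse. Since
$\varepsilon E\Lb E^{-1}=\Lb$, the matrix $\varepsilon E(P\Lb P^{-1})E^{-1}$ has no
pole either.

(ii) The flows preserve the hypothesis, so it suffices to consider $t=0$. The arcs
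form a perfect matching of $\{0,\dots,2d-1\}$, and hence the $\sigma_i$ have mean
$2d-1$. Thus
\[
w_n\leq n(2d-1)-n(2n-1)=2n(d-n).
\]
Equality holds when $(\mu_{ij})_{i,j<2d}$ is anti-diagonal.\qed

\proofof{Corollary \ref{DKP}} The part of lowest weight involves finitely many sets
$I$. Choose $W$ so that all of them satisfy
$(-\infty,-W)\subset I\subset(-\infty,W)$, and project $v$ onto the span of all
basis vectors with this property. This does not change the part of lowest weight.

The projection kills $\psi_iv$ for $i\geq W$ and $\psi_i^*v$ for $i<-W$, and it
commutes with $\psi_i$ and $\psi_i^*$ for $-W\leq i<W$. So the projected vector
satisfies (\ref{bil}) in $2W$ modes. That is, it is a pure spinor \cite{KvdL}. By
\cite[Chapter III]{Che}, a pure spinor is a multiple of
$\varphi_1\wedge\dots\wedge\varphi_e\wedge\exp\omega$, with independent $1$-forms
$\varphi_p$ and a $2$-form $\omega$. Identify the mode $i-W$ with the functional
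``coefficient of $z^i$'' on $\BC[z]$. Up to a constant, the projected
$\tau$-function is then
\begin{equation}\label{border}
\big(\varphi_1\wedge\dots\wedge\varphi_e\wedge\omega^n/n!\big)
\big(e^\xi,\,e^\xi z,\,\dots,\,e^\xi z^{e+2n-1}\big)
\end{equation}
for some $n$.

Put the $\varphi_p$ in echelon form, so that $\varphi_p(z^r)=\delta_{r,i_p}$ for
$r\leq i_p$, with distinct $i_p$. The degrees occurring in their common kernel $V$
are the non-negative integers outside $I_0=(i_1,\dots,i_e)$. Apply Lemma
\ref{normal} to $V$ and $\omega$. Complete the resulting basis by monic polynomials
$b_{i_p}$ of degree $i_p$, with $\varphi_{p'}(b_{i_p})=\delta_{pp'}$. The dual
functionals satisfy $\eta_{i_p}=\varphi_p$. The form $\omega$ differs from
$\sum c_\alpha\,\eta_i\wedge\eta_j$ by terms divisible by some $\varphi_p$, and
these do not contribute to (\ref{border}).

Expanding (\ref{border}) as in (\ref{pfJ}), we find that its part of lowest weight
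is $\sum c_As_{(I_0,A)}$, over the sets $A$ of $n$ arcs of least total sum. Lemma
\ref{ties} applies as in the proof of Theorem \ref{T3}, with $I_0$ added to the
list $I$.\qed

\remark Along the curves of Corollary \ref{poles}, the ratio
$\tau_{2n-2}\tau_{2n+2}/\tau_{2n}^2$ has order $\sigma_{n+1}-\sigma_n-4\geq-4$.
There is no such bound along the $t_1$-axis, even when no Pfaffian vanishes
identically there. Take $\mu_{03}=-\mu_{12}=\mu_{0,r+1}=1$ with $r\geq3$. Then
$\tau_2=2t_2+S_r$ and $\tau_4(0)=-1$, so $\bar\tau_4/\bar\tau_2^2$ has a pole of
order $2r$.

\section{The multiplicity of a Pfaffian $\tau$-function}

The multiplicity $\mult\tau_{2n}$ is the least ordinary degree of a monomial in
$t_1,t_2,\dots$ which occurs in $\tau_{2n}$. In this section the form is that of
$m$ at $t=0$. Let $U$ be the space of polynomials of degree $<2n$, and $K\subset U$
the radical of the form restricted to $U$. Its dimension is even, say $2k$. With
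$f^*$ as in the introduction, put
\[
K_\rho=\{f\in K:\ f^*(x)=\rho(x)f(x)\}\quad\text{for }\rho\in\BC((x^{-1})),
\qquad\ell=\max_\rho\dim K_\rho .
\]

\begin{theorem}\label{T4}
If $2n\leq\rank m$, then $\mult\tau_{2n}=\max(k,\ell)$. In particular
$k\leq\mult\tau_{2n}\leq2k$.
\end{theorem}

The first lemma is a confluent case of Wick's formula, and it also gives the
tangent cone. Its proof deforms the form by moving pairs of points, an idea used
for Prym varieties in \cite{CM}. The second lemma is the counterpart of
\cite[Lemma 2.1.4]{CM}.

We shall often use the following rule. Suppose that $d$ rows of a skew-symmetric
matrix have all their non-zero entries in $d'$ columns, whose indices are different
from theirs. If $d'<d$, the Pfaffian is zero. If $d'=d$, it is, up to sign, the
determinant of that $d\times d$ block times the complementary Pfaffian.

Let $G(x,y)=\sum\mu_{ij}x^{-i-1}y^{-j-1}$. Define a skew-symmetric matrix
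$\Theta_r$, indexed by the basis $1,z,\dots,z^{2n-1}$ of $U$ and by symbols
$X_1,\dots,X_r,Y_1,\dots,Y_r$, as follows:
\begin{gather*}
\Theta(u,u')=\la u,u'\ra,\qquad\Theta(u,X_i)=u^*(x_i),\qquad\Theta(u,Y_i)=u(x_i),\\
\Theta(X_i,X_j)=G(x_i,x_j),\qquad\Theta(Y_i,Y_j)=0,\\
\Theta(X_i,Y_j)=\frac1{x_i-x_j}\quad(i\neq j),\qquad\Theta(X_i,Y_i)=0 .
\end{gather*}
The entries lie in the quotient field of $\BC[[x_1^{-1},\dots,x_r^{-1}]]$. Put
$\pl(x)=\sum_{i\geq1}x^{-i-1}\pl_i$.

\begin{lemma}\label{wick}
If $\mult\tau_{2n}\geq r$, then
\[
\pl(x_1)\cdots\pl(x_r)\,\tau_{2n}\big|_{t=0}=\pm\pf\Theta_r .
\]
Hence $\mult\tau_{2n}$ is the least $r$ with $\pf\Theta_r\neq0$.
\end{lemma}

\proof Let $c_1,\dots,c_r$ be new variables. Put $y_j=x_j+c_j$,
$e_j=(x_j-z)^{-1}=\sum_iz^ix_j^{-i-1}$, and
\[
g(z)=\prod_{j=1}^r\frac{y_j-z}{x_j-z}=\prod_{j=1}^r(1+c_je_j),\qquad
\Phi(c)=\pf\big(\la gz^i,gz^{i'}\ra\big)_{0\leq i,i'<2n}.
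\]
The form is applied coefficientwise in $c$ and $x^{-1}$. We have $g=g(0)e^\xi$ at
the times
\[
t_i(c)=\frac1i\sum_j\big(x_j^{-i}-y_j^{-i}\big)=\sum_jc_jx_j^{-i-1}+O(c^2).
\]
Therefore $\Phi(c)=g(0)^{2n}\tau_{2n}(t(c))$, where $g(0)=1+O(c)$. By the
hypothesis, $\Phi$ has no terms of degree $<r$ in $c$, and its coefficient of
$c_1\cdots c_r$ is the derivative in the statement.

Form the Gram matrix of the rational functions $1,\dots,z^{2n-1},e_1,\dots,e_r$,
and border it with rows and columns $Y_j$ which record their values at $z=y_j$.
Call the result $\Theta(c)$. It differs from $\Theta_r$ only in having the entries
$u(y_j)$ and $(x_i-y_j)^{-1}$ in the column $Y_j$, and their negatives in the row
$Y_j$. By partial fractions, $gz^i$ is $z^i$ plus a polynomial of lower degree plus
a combination of the $e_j$. So replacing each $z^i$ by $gz^i$ leaves the Pfaffian
unchanged. Since $gz^i$ vanishes at every $y_j$, the rule gives
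\[
\pf\Theta(c)=\pm\,\Phi(c)\det\Big(\frac1{x_i-y_j}\Big).
\]
Now $c_1\cdots c_r$ times this determinant is $(-1)^r+O(c)$. Hence, up to sign, the
coefficient of $c_1\cdots c_r$ in $\Phi$ is the constant term of $\pf\Theta(c)$ in
$c$.

The variable $c_j$ occurs only in the row and column $Y_j$, and the only entries
with a pole are $\Theta(X_j,Y_j)=-1/c_j$ and their transposes. A term of the
Pfaffian which contains such an entry has degree exactly $-1$ in $c_j$. So the
constant term is obtained by deleting these entries and setting $c=0$, and it is
$\pf\Theta_r$. The last assertion follows by induction on $r$.\qed

\begin{lemma}\label{generic}
Let $f_1,\dots,f_{2k}$ be a basis of $K$. Let $\Delta$ be the determinant whose
$a$th row is $\big(f_a(x_1),f_a^*(x_1),\dots,f_a(x_k),f_a^*(x_k)\big)$. If
$\ell\leq k$, then $\Delta\neq0$.
\end{lemma}

\proof The $f_a$ and $f_a^*$ generate a subalgebra of $\BC((x^{-1}))$, which is the
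coordinate ring of an irreducible affine variety $Z$. Each point of $Z$ gives an
evaluation map $K\to\BC^2$, $f\mapsto(f,f^*)$. The $k$th tensor power of this ring
embeds in the series in $x_1,\dots,x_k$. It is therefore enough to find $k$ points
of $Z$ at which the joint evaluation $K\to\BC^{2k}$ is onto.

Suppose there are none. Let $j<k$ be the largest number such that the evaluation
$K\to\BC^{2j}$ is onto for some $\zeta\in Z^j$, and let $O\subset Z^j$ be the open
set of these $\zeta$. For $\zeta\in O$ the kernel $K(\zeta)$ has dimension
$2k-2j\geq2$. By the maximality of $j$, evaluation at any further point has rank at
most $1$ on $K(\zeta)$. Hence $fg^*=f^*g$ for all $f,g\in K(\zeta)$, and so
$K(\zeta)\subset K_{\rho(\zeta)}$ for a unique $\rho(\zeta)$.

If $\zeta,\zeta'\in O$ differ in one entry, the same rank bound gives
$K(\zeta)\cap K(\zeta')\neq0$. Thus $\rho(\zeta)=\rho(\zeta')$. Any two elements of
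$O$ can be changed into a common general tuple, one entry at a time and without
leaving $O$, because each step imposes a non-empty open condition on that tuple. So
$\rho(\zeta)=\rho$ is constant.

Let $d=\dim K_\rho$. Evaluation at a general point is non-zero on any given
non-zero subspace. Hence, for general $\zeta\in O$, the joint evaluation has rank at
least $\min(j,d)$ on $K_\rho$. Its kernel there is $K(\zeta)\neq0$, so this rank is
$d-(2k-2j)<d$. It follows that $d-(2k-2j)\geq j$. Thus $d\geq2k-j>k$, contrary to
$\ell\leq k$.\qed

\proofof{Theorem \ref{T4}} Write $U=K\oplus U_0$; the form is non-degenerate on
$U_0$. A change of basis of $U$ multiplies $\pf\Theta_r$ by a non-zero constant. The
$2k$ rows coming from $K$ vanish outside the $2r$ columns $X_i,Y_i$. By the rule,
$\pf\Theta_r=0$ for $r<k$, and $\pf\Theta_k$ is a non-zero multiple of $\Delta$. If
$\ell\leq k$, the theorem follows from Lemmas \ref{wick} and \ref{generic}.

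Now let $\ell>k$. Choose $\rho$ with $\dim K_\rho=\ell$, write
$K=K_\rho\oplus K'$, and put $U'=K'\oplus U_0$ and $q=\ell-k$. Then
$\dim K'=2k-\ell=\ell-2q$. Replace the row and column $X_i$ by
$X_i'=X_i-\rho(x_i)Y_i$. With $\tilde u=u^*-\rho u$, the new entries are
\[
\Theta(u,X'_i)=\tilde u(x_i),\qquad
\Theta(X'_i,X'_j)=G(x_i,x_j)-\frac{\rho(x_i)+\rho(x_j)}{x_i-x_j}\quad(i\neq j).
\]
The $\ell$ rows coming from $K_\rho$ now vanish outside the $r$ columns $Y_i$. Hence
$\pf\Theta_r=0$ for $r<\ell$, and $\pf\Theta_\ell$ is a non-zero multiple of
\[
\det\big(f_a(x_i)\big)_{1\leq a,i\leq\ell}\cdot\pf\Xi .
\]
Here the $f_a$ form a basis of $K_\rho$, and $\Xi$ is the submatrix indexed by $U'$
and $X'_1,\dots,X'_\ell$. The determinant is non-zero, since the $f_a$ are linearly
independent. It remains to show that $\pf\Xi\neq0$.

{\em Case $\rho\neq0$.} Multiply $\pf\Xi$ by $\prod_{i=1}^q(x_{2i-1}-x_{2i})$ and
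set $x_{2i}=x_{2i-1}$ for $i\leq q$. Only the terms which contain all the entries
$\Theta(X'_{2i-1},X'_{2i})$, $i\leq q$, survive. What remains is
$\pm\prod_{i\leq q}2\rho(x_{2i-1})$ times the Pfaffian indexed by $U'$ and the $X'_i$
with $2q<i\leq\ell$. The number of these $X'_i$ is $\dim K'$. By the rule, this
Pfaffian is a non-zero multiple of $\det(\tilde u_a(x_i))$, where the $u_a$ form a
basis of $K'$. The map $u\mapsto\tilde u$ is injective on $K'$, so this determinant
is non-zero.

{\em Case $\rho=0$.} Now $K_\rho$ is the intersection of $U$ with the radical of the
form on all of $\BC[z]$. So the functionals $\la u,\cdot\ra$, for $u$ in a basis of
$U'$, are linearly independent. We can therefore adjoin to $U'$ a set of $\dim K'$
polynomials, orthogonal to $U_0$ and dual to a basis of $K'$. The result is a
non-degenerate space of dimension $2n-2q$. As $\rank m\geq2n$, its orthogonal
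complement contains a non-degenerate space of dimension $2q$.

In all, there are $\ell$ polynomials which complete $U'$ to a non-degenerate space.
The Pfaffian of the Gram matrix is multilinear in them, so they may be taken to be
monomials $z^{d_1},\dots,z^{d_\ell}$. That Pfaffian is the coefficient of
$\prod_ix_i^{-d_i-1}$ in $\pf\Xi$. Hence $\pf\Xi\neq0$ in this case too.\qed

\remark In (\ref{ex}), take $\mu_{03}=1$ and $\mu_{12}=\pm1$. Both matrices have the
arcs $(0,3)$ and $(1,2)$, so $w_1=2$ and $k=1$. Here $1^*=x^{-4}$ and
$z^*=\pm x^{-3}$. With the upper sign, $\ell=2$ and $\tau_2=t_1^2$. With the lower
sign, $\ell=1$ and $\tau_2=2t_2$.

\end{document}
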